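\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Trefoil Probabilities Beyond the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geisz, Peterson, and Shonkwiler showed that a hexagon with independent uniform vertices on the sphere is knotted with probability $\frac{1}{16\pi^2}$. We prove that this is the equality case of a sharp inequality: every other rotationally invariant distribution of the vertices gives a smaller probability. With no symmetry assumption we bound the probability by $\frac1{120}$, and for the uniform distribution on a ball we show that it equals $\frac{3}{2860}+\frac{629}{18000\pi^2}$. All three results come from an identity that expresses the knotting probability through the flux of random lines across the plane of a random triangle. In the rotationally invariant case, this reduces the problem to an inequality for triangles with vertices on three concentric circles.
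\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\R^3$ which is \emph{generic}, meaning that every plane has measure zero. Draw $x_1,\dots,x_6$ independently from $\mu$, join them in cyclic order, and let $p$ be the probability that the resulting hexagon is knotted (necessarily as a trefoil). How large can $p$ be?

This is the first nontrivial case of the random jump model~\cite{Mil,EZ}. Geisz, Peterson, and Shonkwiler~\cite{GPS} recently proved that $p=\frac1{16\pi^2}\approx0.00633$ when $\mu$ is uniform on a sphere, and asked for the exact value in any other continuous model. Numerical work gives $p\approx0.0044$ for the cube~\cite{FK} and $p\approx0.0037$ for the Gaussian~\cite{KR}. Our main result says that the sphere is extremal.

\begin{thm}\label{thm:main}
If $\mu$ is rotationally invariant and has no atom at the origin, then
\[
 p\le\frac1{16\pi^2},
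\]
with equality if and only if $\mu$ is the uniform measure on a sphere.
\end{thm}

For general $\mu$, the bound $p\le\frac1{60}$ follows from Huh and Jeon's theorem~\cite{HJ} that six points span at most one knotted hexagon. We halve it.

\begin{thm}\label{thm:all}
Every generic $\mu$ has $p\le\frac1{120}\approx0.00833$. Consequently, $n$ points in general position in $\R^3$ span at most $n^6/1440$ knotted hexagons.
\end{thm}

Six points span three linked pairs of triangles if they span a trefoil, and one otherwise~\cite{HJ}. So a straight-line embedding of $K_n$ has at most $(2+o(1))\binom n6$ such pairs. Morishita and Nikkuni, who asked for the maximum~\cite[Problem 4.4]{MN2}, gave the bound $3\binom n6$. Random points on the sphere give about $1.76\binom n6$.

The method also gives an exact value of the kind requested in~\cite{GPS}.

\begin{thm}\label{thm:ball}
If $\mu$ is uniform on a ball, then
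\[
 p=\frac3{2860}+\frac{629}{18000\pi^2}\approx0.00458956.
\]
\end{thm}

As in~\cite{GPS}, we begin with the convex hull $\mathcal H$ of the six points. In Section~\ref{sec:knots} we check that $p=q/60$ for every generic $\mu$, where $q$ is the probability that $\mathcal H$ is combinatorially a regular octahedron. Finding $q$ is a Sylvester-type problem with one more point than those solved in~\cite{GK,KP}. Off the sphere, $\mathcal H$ may have only four or five vertices; let $q_4$ and $q_5$ be the probabilities of these events. Let $s$ be the probability that five points drawn from $\mu$ are not in convex position.

Stereographic projection is no longer available, so we work in the plane $\Pi$ of the triangle $T=x_1x_2x_3$. Let $y$ be the point where the line $x_4x_5$ meets $\Pi$, put $\chi(x)=\sgn\det(x_2-x_1,x_3-x_1,x-x_1)$, and define a signed measure on $\Pi$ by
\[
 \nu(B)=\E\big[\chi(x_4)\mathbf 1_{\{y\in B\}}\mid x_1,x_2,x_3\big].
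\]
Let $W_i$ be the union of the lines joining $x_i$ to points of the opposite side of $T$, and set
\begin{equation}\label{eq:defs}
 h=\nu(\Pi),\qquad t=\nu(T),\qquad w_i=\nu(W_i),\qquad
 V=\sum_{i=1}^3\Big(w_i-\frac{w_1+w_2+w_3}3\Big)^2 .
\end{equation}

\begin{thm}\label{thm:flux}
For every generic $\mu$,
\[
 q=\frac12-s-\frac{q_5}6-\frac{15}2\,\E[V].
\]
\end{thm}

This is proved in Section~\ref{sec:flux}, and it gives Theorem~\ref{thm:all} at once. For Theorem~\ref{thm:main} we need a sharp lower bound on $\E[V]$, which we get one plane at a time.

\begin{thm}\label{thm:plane}
Let $x_1,x_2,x_3$ be independent and uniform on concentric circles of radii $0<r_1\le r_2\le r_3$ in a plane. Let $A$ be twice the area of their triangle, and write $\E_A[X]=\E[AX]/\E[A]$. If $\nu$ is any rotationally invariant probability measure on the plane with no atom at the center, then the quantities in~\eqref{eq:defs} satisfy
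\[
 \E_A\Big[V+\frac{10}{\pi^2}\,t\Big]\ \ge\ V_0:=\frac13-\frac5{2\pi^2}.
\]
The inequality is strict unless $r_1=r_2=r_3$.
\end{thm}

The proof, in Section~\ref{sec:calc}, first compares the $w_i$ with the angles of the triangle. It then shows that the angles are most concentrated when the three radii agree.

\section{Knots and polyhedra}\label{sec:knots}

We use two known facts about six points in general position. First, in a knotted hexagon each of the six triangles on three consecutive vertices is pierced by an edge~\cite{Cal}. Second, six points in convex position have a hull with vertex degrees $(4,4,4,4,4,4)$ or $(3,3,4,4,5,5)$. Exactly one of their 60 hexagons is knotted in the first, regular, case, and none is in the second~\cite[Propositions 2.1, 2.4, 2.5]{GPS}.

\begin{prop}\label{prop:pq}
Six points in general position span one knotted hexagon if their hull is a regular octahedron, and none otherwise. Hence $p=q/60$.
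\end{prop}

\begin{proof}
We only need to show that the vertices of a knotted hexagon are in convex position. An edge piercing a triangle is the Radon partition of five points in convex position. Five points have just one Radon partition, so the six pierced triangles account for all six five-point subsets. By Carath\'eodory's theorem, no vertex lies in the hull of the others.
\end{proof}

On the sphere, $q$ can be found by counting vertices of degree three, an idea of Pahl (see~\cite[\S3]{GPS}). The next lemma is a signed version of this count. Write $\Lambda(x,x';T)\in\{0,\pm1\}$ for the intersection number of the full line $xx'$, oriented from $x$ to $x'$, with an oriented triangle $T$.

\begin{lem}\label{lem:Z}
Let $x$ be one of six points in general position. Put $Z_x=\sum\Lambda(x,x';T)\Lambda(x,x'';T)$, where the sum is over the ten pairs $\{x',x''\}$ of other points and $T$ is spanned by the remaining three. Then $Z_x=-1$ if $x$ is interior to the hull, $Z_x=1$ if $x$ is a vertex of degree three, and $Z_x=0$ otherwise.
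\end{lem}

\begin{proof}
Put $x$ at the origin and call the other points $v_1,\dots,v_5$. By Gale duality, there are pairwise independent $g_1,\dots,g_5\in\R^2$ such that the linear relations among the $v_i$ are exactly $\sum\phi(g_i)v_i=0$, with $\phi$ a linear functional. Label each $g_i$ by $+$ and each $-g_i$ by $-$, and read the ten labels in cyclic order.

The line $\R v_4$ meets the triangle $v_1v_2v_3$ exactly when $g_1,g_2,g_3$ lie on one side of $\R g_5$. The intersection is on the positive ray exactly when $-g_4$ lies on that side too. So the nonzero terms of $Z_x$ correspond to blocks of three consecutive plus signs. A block contributes $1$ if the two labels flanking it agree, and $-1$ otherwise.

Opposite labels differ, so the plus signs form an odd number of runs. Their lengths are $(5)$, $(3,1,1)$, $(2,2,1)$, or $(1,1,1,1,1)$, giving $Z_x=-1,1,0,0$ respectively. The first case occurs exactly when the $v_i$ satisfy a positive relation, that is, when $x$ is interior. The second occurs exactly when two of the $v_i$ lie in the cone on the other three, that is, when $x$ has degree three.
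\end{proof}

Thus $\sum_xZ_x$ is $0$ for the regular octahedron, $2$ for the other hull with six vertices, $1$ for a hull with five vertices, and $2$ for a tetrahedron. Also, an interior point lies in exactly two of the tetrahedra spanned by the other five points, one for each end of the run of length five. Taking expectations,
\begin{equation}\label{eq:counts}
 \E\Big[\sum_xZ_x\Big]=2-2q-q_5,\qquad 6s=2q_5+4q_4 .
\end{equation}

\section{Reducing $q$ to the plane}\label{sec:flux}

Away from the three lines bounding $T$, which are $\nu$-null, a point of $T$ lies in all three $W_i$ and any other point of $\Pi$ lies in exactly one. Therefore
\begin{equation}\label{eq:sumw}
 w_1+w_2+w_3=h+2t .
\end{equation}

The Stokes argument in~\cite[\S4]{GPS} has a version that needs no symmetry. Suppose $F$ is a bounded alternating function of $k$ points which is a cocycle: its alternating sum over the $k$-subsets of $k+1$ points vanishes. Let $f$ be its $\mu$-average over the last variable. Averaging the cocycle relation over one point writes $F$ as a signed sum of the values of $f$ on the $k$ faces. By antisymmetry, $f$ has mean zero in each variable. So these $k$ terms are orthogonal, and
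\begin{equation}\label{eq:orth}
 \E[F^2]=k\,\E[f^2].
\end{equation}

\begin{lem}\label{lem:moments}
For every generic $\mu$,
\[
 \E[h^2]=\frac{1-2s}5,\qquad \E[ht]=\frac s{10},\qquad \E[t^2]=\frac{q_4}{15},\qquad 45\,\E[w_1^2]=2-2q-q_5 .
\]
\end{lem}

\begin{proof}
On average, $6-2s$ of the ten triples among five points span a facet of their hull. Hence $\E[h^2]=\E[\chi(x_4)\chi(x_5)]=2\cdot\frac{6-2s}{10}-1$.

Next let $F$ be the signed $\mu$-content of a tetrahedron, which is a cocycle. In the definition of $\nu$ we may replace $\chi(x_4)$ by $\frac12(\chi(x_4)+\chi(x_5))$. If $x_4$ and $x_5$ are on the same side of $\Pi$, then $y\in T$ exactly when one of them lies in the tetrahedron spanned by $T$ and the other. Thus $t=2f$. Now~\eqref{eq:orth} gives $q_4=15\E[F^2]=15\E[t^2]$. Multiplying the expansion of $F$ by the orientation of the tetrahedron gives $s/5=\E|F|=4\E[fh]=2\E[ht]$.

Finally, fix $x_1$ and move it to the origin. The function $F(a,b,c)=\E_d[\Lambda(0,d;abc)]$ is a cocycle, because a line has intersection number zero with the boundary of a tetrahedron. Writing $[abc]=\sgn\det(a,b,c)$, we have
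\[
 4\Lambda(0,d;abc)=[abd]+[bcd]+[cad]+[abd][bcd][cad].
\]
Take $a=x_2$, $b=x_3$ and average over $c$ and $d$. The second and third terms average to zero. The product $[bcd][cad]$ is $1$ exactly when the plane $0cd$ separates $a$ from $b$, that is, when the line $cd$ meets $\Pi$ in $W_1$. So $f(x_2,x_3)=w_1/2$. By~\eqref{eq:orth}, each of the 60 terms of $\sum_xZ_x$ has expectation $\frac34\E[w_1^2]$, and~\eqref{eq:counts} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
By~\eqref{eq:sumw} and Lemma~\ref{lem:moments},
\[
 2-2q-q_5=15\E[V]+5\E[(h+2t)^2]=15\E[V]+1+\tfrac43q_4 .
\]
Substitute $4q_4=6s-2q_5$.
\end{proof}

Under rotational invariance, the picture inside $\Pi$ is the one in Theorem~\ref{thm:plane}.

\begin{lem}\label{lem:rot}
Let $\mu$ be as in Theorem~\ref{thm:main}, and let $o$ be the point of $\Pi$ nearest the origin. Almost surely
\[
 \nu(B)=2\chi(0)\,\mu\Big(\bigcup_{b\in B}[0,b]\Big).
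\]
So $h\ne0$, and $\nu/h$ is a probability measure which depends only on $\Pi$, is invariant under rotation about $o$, and has no atom there. Given $\Pi$ and $|x_1|,|x_2|,|x_3|$, the three points lie on circles centered at $o$, with joint density proportional to the area of $T$.
\end{lem}

\begin{proof}
Let $F$ be the signed content. For a triangle $B\subset\Pi$ oriented like $T$, the previous proof shows that $\nu(B)=2\E_x[F(B,x)]$. By the cocycle relation, $F(B,x)-F(B,0)$ is a sum of three terms $\pm F(0,b,b',x)$. Each has mean zero, by reflection in the plane $0bb'$. This proves the formula for triangles, and hence for all Borel sets.

When $\mu$ has a density, the last claim is the affine Blaschke--Petkantschin formula~\cite[Theorem 7.2.7]{SW}: $dx_1\,dx_2\,dx_3$ is a constant times $\operatorname{area}(T)$ times the product of Lebesgue measure on $\Pi^3$ and the invariant measure on planes. The resulting identity for three fixed radii is weakly continuous in the radii. It therefore holds for all radii, and by mixing for all $\mu$.
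\end{proof}

\section{Estimation of $\E[V]$}\label{sec:calc}

Until Section~\ref{sec:proofs} we work in the setting of Theorem~\ref{thm:plane}. Let $\pi\theta_i$ be the angle of the triangle at $x_i$, and put
\[
 \rho=\frac{r_2}{r_3},\qquad \delta=1-\rho,\qquad \sigma=\frac{r_1^2}{r_2r_3}\le\rho .
\]

\subsection{The view from one vertex}

Fix a vertex $x_i$. For $|u|<\frac\pi2$, let $\ell_u$ be the line through $x_i$ at angle $u$ to the inward radius. Its signed distance from the center is $z=r_i\sin u$. For $|z|<r_j$ put
\[
 c_j=\sqrt{r_j^2-z^2},\qquad \alpha_j=\arcsin\frac z{r_j},\qquad \omega_{ij}=c_j+\frac{c_i^2}{c_j},
\]
and for $|z|\ge r_j$ put $c_j=\omega_{ij}=0$ and $\alpha_j=\frac\pi2\sgn z$. With $i\wedge j=\min(i,j)$, define
\begin{gather*}
 \bar\omega_{ij}=\omega_{i,i\wedge j},\qquad P_j=zc_j+r_j^2\alpha_j=2\int_0^zc_j,\qquad Q_{ij}=\alpha_j+\frac{zc_j}{r_i^2},\\
 y_{ik}(u)=\frac4{\pi^2}\int_u^{\pi/2}\frac1{\sin^2v}\int_0^v\alpha_k(r_i\sin v')\sin2v'\,dv'\,dv\qquad(u\ge0).
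\end{gather*}
In this subsection, $\sum$ runs over the two orderings $(j,k)$ of the indices other than $i$.

\begin{lem}\label{lem:vertex}
We have
\begin{equation}\label{eq:angles}
 \E[A]=\frac4{\pi^2r_i^2}\sum\int_0^{r_i}c_ic_k\omega_{ij}\,dz,\qquad
 \E[A\theta_i(1-\theta_i)]=\frac4{\pi^4}\sum\int_0^{r_i}Q_{ij}P_k\frac{dz}{c_i}.
\end{equation}
If $\nu$ is uniform on the circle of radius $r_0$, then
\begin{equation}\label{eq:IJ}
 \E[A(w_i-\theta_i)]=\frac1\pi\sum I_{ij},\qquad
 \E[A(1-2\theta_i)(w_i-\theta_i)]=\frac1\pi\sum J_{ij},
\end{equation}
where, with $\Delta(u)=\frac2\pi\max(\alpha_0-u,0)$,
\[
 I_{ij}=\int_0^{\pi/2}\Delta\,z\,\bar\omega_{ij}\,du,\qquad
 J_{ij}=\int_0^{\pi/2}\Delta\,z\,\omega_{ij}\,y_{ik}\,du .
\]
\end{lem}

\begin{proof}
The point $x_j$ lies on some $\ell_{u_j}$, at signed distance $\tau_j=c_i\pm c_j$ from $x_i$. Each branch has probability element $|\tau_j|\,du_j/(2\pi c_j)$. Adding the branches, the law of $u_j$ weighted by $|\tau_j|$ is $\omega_{ij}\,du_j/\pi$, and weighted by $\tau_j$ it is $\bar\omega_{ij}\,du_j/\pi$.

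We have $A=|\tau_j\tau_k\sin(u_j-u_k)|$. The sign $S(u)=\sgn\big(\tau_j\tau_k(u_j-u)(u_k-u)\big)$ is negative exactly when $\ell_u\subset W_i$. Integrals over $u_j$ and $u_k$ can be evaluated with the odd function $\xi_j=r_iQ_{ij}$ and the even function $\eta_j=c_ic_j/r_i$, since
\[
 \frac{d\xi_j}{du}=\omega_{ij}\cos u,\qquad \frac{d\eta_j}{du}=-\omega_{ij}\sin u,\qquad \eta_j(\pm\tfrac\pi2)=0 .
\]
Expanding $\sin(u_j-u_k)$ gives $\E[A]=\frac2{\pi^2}\sum\int_{-\pi/2}^{\pi/2}\eta_k\,d\xi_j$, which is the first formula. For $u<v$, we have $S(u)\ne S(v)$ when exactly one of $u_j,u_k$ lies in $(u,v)$, so
\begin{equation}\label{eq:sep}
 \E\big[A\mathbf 1_{\{S(u)\ne S(v)\}}\big]=\frac2{\pi^2}\sum\big(\xi_j(v)\eta_k(u)-\eta_j(v)\xi_k(u)\big).
\end{equation}
Integrating against $du\,dv/\pi^2$ over $u<v$, and using parity and $\int_0^v\eta_k\,du=P_k/(2r_i)$, gives the second formula.

The same calculation with $\bar\omega$ in place of $\omega$ (for which $\xi_j(\frac\pi2)=\frac\pi2r_i$), and integration of~\eqref{eq:sep} in one variable, give respectively
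\begin{align*}
 \E[AS(u)]&=\text{const}-\frac2\pi\sum c_ic_{i\wedge j},\\
 \E[A(1-2\theta_i)S(u)]&=\E[A]-\frac8{\pi^3}\sum\Big(\xi_j\int_0^u\eta_k+\eta_j\int_u^{\pi/2}\xi_k\Big).
\end{align*}
Both are even in $u$. Their derivatives are $\frac2\pi\sum z\bar\omega_{ij}$ and $\frac8{\pi^3}\sum\omega_{ij}Y_k$, where
\[
 Y_k=\sin u\int_u^{\pi/2}\xi_k-\cos u\int_0^u\eta_k .
\]
This function satisfies $Y_k''+Y_k=-2c_i\alpha_k$ and vanishes at $0$ and $\frac\pi2$. Solving the equation gives $Y_k=\frac{\pi^2}4z\,y_{ik}$.

Now $1-2\theta_i$ is the mean of $S(u)$ for uniform $u$, while $1-2w_i$ is its mean when $\ell_u$ passes through a $\nu$-random point. By the first paragraph, the latter $u$ has density $\max(c_i,c_0)/(\pi c_0)$ on $|z|<r_0$. So the distribution function of $|u|$ exceeds the uniform one by $\Delta$, and integration by parts gives~\eqref{eq:IJ}.
\end{proof}

\subsection{Comparing fluxes with angles}

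\begin{prop}\label{prop:compare}
$\displaystyle 2\sum_i\E_A[\theta_i(w_i-\theta_i)]\ge\Big(\frac25-\frac9{10}\delta^2\Big)\E_A[t]$.
\end{prop}

\begin{proof}
Both sides are affine in $\nu$, so assume $\nu$ is uniform on a circle of radius $r_0$. Since $\sum_i(w_i-\theta_i)=2t$, by~\eqref{eq:IJ} it suffices to show that
\begin{equation}\label{eq:edge}
 J_{ij}+J_{ji}\le\Big(\frac45+\frac9{20}\delta^2\Big)(I_{ij}+I_{ji})\qquad(i<j).
\end{equation}

The outer integrand in $y_{ik}$ is an average of $\alpha_k$ over $[0,v]$. On that interval $\alpha_k\le\frac\pi2$, and if $k>i$ then $\alpha_k\le\frac{r_i}{r_k}v\le\frac{\pi r_i}{2r_k}\sin v$. Hence
\[
 y_{ik}\le1-\frac{2u}\pi\le\cos u,\qquad\text{and}\qquad y_{ik}\le\frac{2r_i}{\pi r_k}\cos u\quad\text{if }k>i .
\]
For $j>i$ we also have $\omega_{ij}\le r_j+r_i^2/r_j$ and $\bar\omega_{ij}=2r_i\cos u$. These bounds give $J_{12}\le\frac2\pi I_{12}$ and $J_{21}\le\frac2\pi I_{21}$, which settles the pair $\{1,2\}$. They also give
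\begin{equation}\label{eq:in}
 J_{j3}\le\tfrac12(\rho+\rho^{-1})I_{j3}\qquad(j=1,2).
\end{equation}

Scale so that $r_3=1$. We claim that
\begin{equation}\label{eq:out}
 J_{3j}\le(1-\tfrac25\rho)I_{3j}\qquad(j=1,2).
\end{equation}
For $j=1$ this follows from
\[
 y_{32}\le y_{32}(0)=1-\frac8{\pi^2}\int_0^\rho\arccos\frac z\rho\,\sqrt{1-z^2}\,dz
 \le1-\frac{8\rho}{\pi^2}\Big(\frac{\pi^2}{16}+\frac14\Big),
\]
where we used $1-z^2\ge1-z^2/\rho^2$. For $j=2$, put $u_0=2\rho/\pi$. Since $y_{31}\le1-\frac{2u}\pi$ and $\frac4{\pi^2}>\frac25$, it suffices to show that $\int\Delta\,(u-u_0)\,z\omega_{32}\,du\ge0$. The ratio $\Delta/(\frac\pi2-u)$ is nonnegative, and it is nondecreasing because $\log\arccos z$ is concave in $\log z$. So we may replace $\Delta$ by $\frac\pi2-u$. Using $z\omega_{32}\,du=-d(c_2c_3)$, the integral becomes
\[
 -\rho^2+\int_0^\rho\Big(\frac\pi2+u_0-2\arcsin z\Big)c_2\,dz\ \ge\ \Big(\frac{\pi^2}8-1\Big)\rho^2(1-\rho)\ \ge\ 0,
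\]
by $\arcsin z\le\rho\arcsin(z/\rho)$. This proves~\eqref{eq:out}.

Finally, we show that $I_{j3}\le\frac\rho2(I_{j3}+I_{3j})$ for $j=1,2$. If $r_0\ge r_j$, then $I_{j3}=0$. Otherwise, integration by parts and $c_3\ge c_j/\rho$ give
\[
 I_{j3}=\frac{r_j^2-r_0^2}2,\qquad
 I_{3j}=\frac2\pi\int_0^{r_0}\frac{c_3c_j}{c_0}\,dz-\frac{r_j^2}2
 \ge\frac1\rho\Big(r_j^2-\frac{r_0^2}2\Big)-\frac{r_j^2}2\ge\Big(\frac2\rho-1\Big)I_{j3}.
\]
The constant in~\eqref{eq:in} is larger than the one in~\eqref{eq:out}. So~\eqref{eq:edge} holds for $\{j,3\}$ with the constant
\[
 \frac\rho2\cdot\frac{\rho+\rho^{-1}}2+\Big(1-\frac\rho2\Big)\Big(1-\frac25\rho\Big)=\frac45+\frac9{20}\delta^2.\qedhere
\]
\end{proof}

\subsection{The variance of the angles}

Let $V_\theta=\sum_i(\theta_i-\frac13)^2=\frac23-\sum_i\theta_i(1-\theta_i)$.

\begin{prop}\label{prop:angles}
$\E_A[V_\theta]\ge V_0+\delta^3/\pi^2$, with strict inequality unless $r_1=r_2=r_3$.
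\end{prop}

\begin{proof}
Put $C=\frac{\pi^2}6+\frac54$, $a_N=\frac1{N^2(N+1)}$, and
\[
 \mathcal A=\frac{\pi\,\E[A]}{2r_2r_3},\qquad
 \mathcal B=\frac{\pi^3}{4r_2r_3}\sum_i\E[A\theta_i(1-\theta_i)],\qquad
 \psi(\sigma)=\frac{1-\sigma}4\sum_{N\ge1}a_N(1-\sigma^N).
\]
Then $\E_A[V_\theta]-V_0=\frac2{\pi^2}(C-\mathcal B/\mathcal A)$, and $\psi(\sigma)>0$ unless the radii are all equal. So it suffices to prove
\begin{equation}\label{eq:goal}
 (C-\tfrac12\delta^3)\mathcal A-\mathcal B\ge\psi(\sigma).
\end{equation}
By continuity, we may assume $r_1<r_2<r_3$.

\emph{Step 1: power series.} Write $\sqrt{1-x}=\sum\gamma_mx^m$, so that $\gamma_m<0$ for $m\ge1$ and $c_j=\sum\gamma_mz^{2m}r_j^{1-2m}$. The series for $1/c_j$, $1/(r_j^2c_j)$, $\alpha_j$, and $P_j$ are obtained by multiplying the $m$th term by
\[
 -\frac{2m}{z^2},\qquad-\frac{2m(2m-2)}{(2m-3)z^4},\qquad-\frac{2m}{(2m-1)z},\qquad\frac{2z}{2m+1}.
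\]
We insert these into~\eqref{eq:angles} for the indices $2$ and $3$, and integrate over $[0,r_1]$ using
\[
 \int_0^{r_1}\frac{z^{2N}}{c_1}\,dz=\frac\pi2(1-2N)\gamma_Nr_1^{2N},\qquad
 \int_0^{r_1}z^{2N-2}c_1\,dz=-\frac\pi2\gamma_Nr_1^{2N}.
\]
From now on $N=m+n$ and $e_{mn}=\frac12(\rho^{m-n}+\rho^{n-m})$. The first formula in~\eqref{eq:angles}, with $i=1$, gives
\[
 \mathcal A=1+\frac\sigma4(\rho+\rho^{-1})+\sum_{N\ge2}\gamma_N\sigma^N\sum_{m+n=N}\gamma_m\gamma_ne_{mn}.
\]

The quantity $\mathcal B$ is a sum of six integrals, one for each ordering of the indices. Let $\{j,k\}=\{2,3\}$. In the orderings $(j,1,k)$ and $(j,k,1)$, subtract from $Q_{j1}$ and $P_1$ the values $\frac\pi2$ and $\frac\pi2r_1^2$ that they take for $z\ge r_1$. What remains is supported on $[0,r_1]$, and $\alpha_1$ and $P_1$ disappear after an integration by parts. The orderings $(1,j,k)$, $(j,1,k)$, $(j,k,1)$ then contribute $\gamma_m\gamma_n\gamma_Nr_1^{2N}r_j^{-2m}r_k^{-2n}$ to $\mathcal B$, multiplied respectively by
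\[
 \frac{2N-1}{2n+1}\Big(\frac1{2N+2}+\frac1{2m-1}\Big),\quad
 \frac{2m}{2n+1}\Big(\frac1{2N}+\frac1{2m-3}\Big),\quad
 \frac m{N-1}\Big(\frac1{2n-1}-\frac1{2m-3}\Big).
\]
The second factor is read as $0$ if $N=0$, and the third if $N\le1$. Add the three factors to their images under $m\leftrightarrow n$. The total is $1$ for $N=0$ and $0$ for $N=1$, and for $N\ge2$ it is
\[
 M_{mn}=\frac{4N^2-1}{N^2-1}\Big(\frac1{2m+1}+\frac1{2n+1}\Big)
 +\frac{(2N-1)^2}{2N(N-1)}\Big(\frac1{2m-1}+\frac1{2n-1}\Big)-\frac{3N-1}{N(N-1)}.
\]
Restoring the subtracted constants,
\[
 \mathcal B=B_0(\rho)+B_1(\rho)\sigma+\sum_{N\ge2}\gamma_N\sigma^N\sum_{m+n=N}\gamma_m\gamma_nM_{mn}e_{mn},
\]
where
\begin{align*}
 B_0&=1+\frac1{2r_2r_3}\sum_{(j,k)}\int_0^{r_j}P_k\frac{dz}{c_j}
 =2+\frac{\pi^2}8\rho-\sum_{n\ge1}\frac{4n}{(4n^2-1)^2}\rho^{2n},\\
 B_1&=\frac12\sum_{(j,k)}\int_0^{r_j}Q_{jk}\frac{dz}{c_j}
 =\frac{\pi^2}8+\frac{\rho+\rho^{-1}}4+\frac{(\rho^{-1}-\rho)^2}4\operatorname{artanh}\rho .
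\end{align*}
In particular $B_0(1)=\frac{\pi^2}8+\frac32$, $B_0'(1)=0$, and $B_1(1)=\frac{\pi^2}8+\frac12$.

\emph{Step 2: the terms with $N\ge2$.} Summing over $m+n=N$, we have $\sum\gamma_m\gamma_n=0$, and the Taylor series of $\sqrt{1-z^2}\arcsin z$ gives
\[
 \gamma_N\sum\frac{\gamma_m\gamma_n}{2m+1}=\frac1{4N(4N^2-1)},\qquad
 \gamma_N\sum\frac{\gamma_m\gamma_n}{2m-1}=\frac{-1}{4N(N-1)(2N-1)}.
\]
It follows that
\[
 \gamma_N\sum\gamma_m\gamma_n(M_{mn}-2)=\tfrac14(a_N-a_{N-1})<0 .
\]
The two extreme terms vanish, since $M_{N0}=2$. In the others $\gamma_m\gamma_n>0$, and both $e_{mn}\ge1$ and (by convexity) $M_{mn}$ increase with $|m-n|$. By Chebyshev's sum inequality, the coefficient of $\sigma^N$ in $\mathcal B-2\mathcal A$ is therefore at most $\frac14(a_N-a_{N-1})$. The coefficient of $\sigma^N$ in $\mathcal A$ is nonnegative, because $\sum\gamma_m\gamma_ne_{mn}\le e_{N0}\sum\gamma_m\gamma_n=0$.

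The left side of~\eqref{eq:goal} is $(C-2-\frac12\delta^3)\mathcal A-(\mathcal B-2\mathcal A)$, and $C-2>\frac12$. Applying the two coefficient bounds and $\sum a_N=\frac{\pi^2}6-1$, we find that it is at least $\psi(\sigma)+G(\sigma)$, where
\[
 G(\sigma)=B_0(1)-B_0(\rho)+\sigma\Big(\frac{C\delta^2}{4\rho}+B_1(1)-B_1(\rho)\Big)
 -\frac{\delta^3}2\Big(1+\frac\sigma4(\rho+\rho^{-1})\Big).
\]

\emph{Step 3: $G\ge0$.} As $G$ is affine, we only need to check $\sigma=0$ and $\sigma=\rho$. Since $\rho^{2n}-1+2n\delta\ge(2n-1)\delta^2$,
\[
 B_0(1)-B_0(\rho)=\sum_{n\ge1}\frac{4n(\rho^{2n}-1+2n\delta)}{(4n^2-1)^2}\ge\Big(\frac{\pi^2}8-\frac12\Big)\delta^2\ge\frac{\delta^3}2,
\]
so $G(0)\ge0$. Next, $G(\rho)=\Gamma(\rho)-\frac18(5+\rho^2)\delta^3$ with
\[
 \Gamma(\rho)=B_0(1)-B_0(\rho)+\frac{C-1}4\delta^2-\frac{(1-\rho^2)^2}{4\rho}\operatorname{artanh}\rho .
\]
We have $\Gamma(1)=\Gamma'(1)=0$ and
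\[
 \Gamma''(\rho)=\frac{31}{18}+\frac{C-1}2-\sum_{n\ge2}\frac{4n(6n-1)}{(2n+1)^2(2n-1)(2n-3)}\rho^{2n-2}.
\]
The constant term exceeds $\frac83$. The coefficients in the sum add up to at most $\frac{88}{75}+\sum_{n\ge3}\frac6{(2n-1)(2n-3)}=\frac{163}{75}<\frac83$. Hence $\Gamma''\ge\frac83(1-\rho^2)$. Integrating twice from $1$ gives $\Gamma\ge\frac29(3+\rho)\delta^3\ge\frac18(5+\rho^2)\delta^3$.
\end{proof}

\subsection{Proving the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $V_0=0.08003\ldots$ and $V\ge0$, the strict inequality is clear if $\E_A[t]\ge0.08$. So assume $\E_A[t]<0.08$. As a function of $(w_1,w_2,w_3)$, $V$ is convex, so
\[
 V\ge V_\theta+2\sum_i(\theta_i-\tfrac13)(w_i-\theta_i)=V_\theta+2\sum_i\theta_i(w_i-\theta_i)-\tfrac43t .
\]
We have $\frac25-\frac43+\frac{10}{\pi^2}>0.079$, so Propositions~\ref{prop:compare} and~\ref{prop:angles} give
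\[
 \E_A\Big[V+\frac{10}{\pi^2}t\Big]-V_0\ge\frac{\delta^3}{\pi^2}+(0.079-0.9\,\delta^2)\,\E_A[t],
\]
strictly unless the radii are equal. If the factor in parentheses is nonnegative, we are done. Otherwise the right side is at least $0.1\,\delta^3+0.00632-0.072\,\delta^2$. This is positive, because $0.05\,\delta^3+0.05\,\delta^3+0.00632\ge0.075\,\delta^2$ by the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $\Pi$ and $|x_1|,|x_2|,|x_3|$. By Lemma~\ref{lem:rot}, Theorem~\ref{thm:plane} applies to $\nu/h$. Multiplying by $h^2$, averaging, and using Lemma~\ref{lem:moments},
\[
 \E[V]\ge V_0\E[h^2]-\frac{10}{\pi^2}\E[ht]=\frac{V_0}5-\frac{2s}{15}.
\]
Theorem~\ref{thm:flux} now gives
\[
 q\le\frac12-\frac32V_0-\frac{q_5}6=\frac{15}{4\pi^2}-\frac{q_5}6,
\]
so $p=q/60\le\frac1{16\pi^2}$. If $\mu$ is not carried by one sphere, the three radii differ with positive probability and the inequality is strict. Equality for the sphere is~\cite[Theorem 1.1]{GPS}.
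\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Theorem~\ref{thm:flux} gives $q\le\frac12$, so $p\le\frac1{120}$. Suppose $n$ points span $K$ knotted hexagons, and let $\mu$ be uniform on the union of small equal balls around them. By Proposition~\ref{prop:pq}, $720K/n^6\le q\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By~\eqref{eq:counts}, \eqref{eq:sumw}, and Lemma~\ref{lem:moments},
\begin{equation}\label{eq:ballq}
 q=\tfrac{45}2\,\E[w_1(h-w_1)]+15\,\E[t^2]-\tfrac12 .
\end{equation}
Here $\E[t^2]$ is the mean squared content of a random tetrahedron. The unit ball has covariance $\frac15I$, so $\E[t^2]=\frac{4!}{36\cdot5^3}\big(\frac3{4\pi}\big)^2=\frac3{1000\pi^2}$.

By the Blaschke--Petkantschin formula, the distance $d$ from the origin to $\Pi$ has density proportional to $(1-d^2)^4$. After rescaling the section to the unit disk, $T$ is an area-weighted uniform triangle independent of $d$. By Lemma~\ref{lem:rot}, $|\nu|$ has mass $a=d$ outside the disk and mass $b=d(1-d^2)/2$ spread uniformly over it. We have
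\[
 \E[a^2]=\tfrac{13}{143},\qquad\E[ab]=\tfrac5{143},\qquad\E[b^2]=\tfrac2{143}.
\]
Seen from a vertex at radius $r$, the measure $|\nu|$ has angular density $\kappa/\pi$, where $\kappa(z)=a+b(1+r^2-2z^2)$. Averaging $c_j$ and $\alpha_j$ over a uniform point of the disk gives $\bar c=\frac23(1-z^2)^{3/2}$ and $\bar\alpha=\arcsin z+z\sqrt{1-z^2}$. Integrate~\eqref{eq:sep} against $\kappa/\pi$ in both variables, and divide by the classical value $\E[A]=\frac{35}{24\pi}$ for the disk. This gives
\[
 \E[w_1(h-w_1)\mid d]=\frac{768}{35\pi^3}\int_0^1\!\!\int_z^1\Big(\bar\alpha+\frac{z\bar c}{r^2}\Big)\kappa(z)\Big(\int_0^z\bar c\,\kappa\Big)\frac{r\,dr\,dz}{\sqrt{r^2-z^2}}.
\]
Put $z=\sin\alpha$ and $c=\cos\alpha$. The integrals of $r^{-2},1,r^2,r^4$ against $r\,dr/\sqrt{r^2-z^2}$ are
\[
 (\tfrac\pi2-\alpha)/z,\qquad c,\qquad c-\tfrac23c^3,\qquad c-\tfrac43c^3+\tfrac8{15}c^5 .
\]
What remains is the integral over $[0,\frac\pi2]$ of a polynomial in $\alpha$, $\sin\alpha$, and $\cos\alpha$. It yields
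\[
 \E[w_1(h-w_1)\mid d]=a^2\Big(\frac17+\frac{11}{24\pi^2}\Big)+ab\Big(\frac27+\frac{143}{120\pi^2}\Big)+b^2\Big(\frac{46}{315}+\frac{7579}{13500\pi^2}\Big).
\]
The mean of this is $\frac{161}{6435}+\frac{1231}{13500\pi^2}$. By~\eqref{eq:ballq}, $q=\frac9{143}+\frac{629}{300\pi^2}$, and $p=q/60$.
\end{proof}

\section{Discussion}

The supremum of $p$ over all generic measures lies between $\frac1{16\pi^2}$ and $\frac1{120}$. We expect the lower value to be correct, so that the inequality in Theorem~\ref{thm:main} holds without rotational invariance, but we have not proved this. By Theorem~\ref{thm:flux}, it would suffice to show that $\E[V]\ge\frac{V_0}5-\frac{2s}{15}$ for every generic $\mu$.

The results also say something about longer polygons. Let $a_2$ be the second coefficient of the Conway polynomial. Morishita and Nikkuni~\cite[Theorem 1.6]{MN1} proved that the sum of $a_2$ over the Hamiltonian cycles of a straight-line $K_n$ is $\frac{(n-5)!}2\big(L-\binom{n-1}5\big)$, where $L$ is the number of linked pairs of triangles. Since $\E[L]=(1+120p)\binom n6$, a random $n$-gon with $n\ge6$ has
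\[
 \E[a_2]=\frac{(n-5)(n-6)}{720}+\frac{n(n-5)}6\,p .
\]
So for every such $n$, the sphere uniquely maximizes $\E[a_2]$ among the measures in Theorem~\ref{thm:main}. For $n=7$ this expectation is the trefoil probability minus the figure-eight probability. We have not been able to evaluate the two separately.

\begin{thebibliography}{99}
\bibitem{Cal} J. A. Calvo, The embedding space of hexagonal knots, \emph{Topology Appl.} 112 (2001).
\bibitem{EZ} C. Even-Zohar, Models of random knots, \emph{J. Appl. Comput. Topol.} 1 (2017).
\bibitem{FK} E. Flapan and K. Kozai, Linking number and writhe in random linear embeddings of graphs, arXiv:1508.01183.
\bibitem{GPS} J. Geisz, C. Peterson, and C. Shonkwiler, Trefoil probabilities and polyhedra, arXiv:2609.24860.
\bibitem{GK} A. Gusakova and Z. Kabluchko, Sylvester's problem for beta-type distributions, arXiv:2501.00671.
\bibitem{HJ} Y. Huh and C. B. Jeon, Knots and links in linear embeddings of $K_6$, \emph{J. Korean Math. Soc.} 44 (2007).
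\bibitem{KP} Z. Kabluchko and H. Panzo, A refinement of the Sylvester problem: probabilities of combinatorial types, arXiv:2501.16166.
\bibitem{KR} A. Kolpakov and I. Rivin, Random knots via Stiefel manifolds, arXiv:2608.07605.
\bibitem{Mil} K. C. Millett, Monte Carlo explorations of polygonal knot spaces, in \emph{Knots in Hellas '98}, World Scientific, 2000.
\bibitem{MN1} H. Morishita and R. Nikkuni, Generalizations of the Conway--Gordon theorems and intrinsic knotting on complete graphs, arXiv:1807.02805.
\bibitem{MN2} H. Morishita and R. Nikkuni, Generalization of the Conway--Gordon theorem and intrinsic linking on complete graphs, arXiv:2004.10013.
\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.
\end{thebibliography}

\end{document}
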